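\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\CO}{\mathsf{CO}}
\DeclareMathOperator{\LO}{\mathsf{LO}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\title{Finite trees and isolated circular orders on free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Malicet, Mann, Rivas and Triestino proved that isolated circular orders on the free group $F_n$, and isolated linear orders on $F_n\times\Z$, exist exactly when $n$ is even. We give a short, self-contained proof of both statements. Isolation of a circular order is read off from a finite subtree of the Cayley graph, and the parity of $n$ from the sign of a permutation of that tree. The argument also shows that every isolated linear order on $F_n\times\Z$ has a finitely generated positive cone.
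\end{abstract}

\section{Introduction}

A \emph{linear order} on a group $G$ will mean a total order preserved by left multiplication. These orders form a compact space $\LO(G)$, in which two orders are close when they agree on a large finite set \cite{Sikora}. An order is therefore \emph{isolated} when finitely many inequalities single it out. Non-abelian free groups have no isolated linear orders \cite{McCleary,Navas}, and neither do nontrivial free products \cite{Rivas}. Malicet, Mann, Rivas and Triestino discovered that, once a central factor is added, the answer depends on the rank. Throughout, $F_n$ is free of finite rank $n\geq1$.

\begin{thm}[\cite{MMRT}]\label{LO_thm}
The space $\LO(F_n\times\Z)$ contains an isolated point exactly when $n$ is even.
\end{thm}

For even $n$, Su \cite{Su} recently constructed an order on $F_n\times\Z$ whose positive cone $\{g\mid g>1\}$ is finitely generated as a semigroup, a property which implies isolation. Our proof of Theorem~\ref{LO_thm} yields the converse implication for these groups, and so recovers Su's theorem.

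\begin{cor}\label{cone_cor}
The positive cone of every isolated linear order on $F_n\times\Z$ is a finitely generated semigroup.
\end{cor}

As in \cite{MMRT}, Theorem~\ref{LO_thm} is deduced from a statement about the space $\CO(F_n)$ of left-invariant circular orders.

\begin{thm}[\cite{MR,MMRT}]\label{CO_thm}
The space $\CO(F_n)$ contains an isolated point exactly when $n$ is even.
\end{thm}

The even case is due to Mann and Rivas \cite{MR}; their ping-pong method has since been applied to other free products of cyclic groups \cite{Matsumoto,JM}. The proof of the odd case in \cite{MMRT} rests on two results of \cite{MR}: the dynamical realization of an isolated order is a ping-pong action, and it is transitive on the gaps of its minimal Cantor set. The ping-pong domains are then normalized and used to build a surface, whose Euler characteristic gives the parity. Theorem~\ref{LO_thm} requires in addition an analysis of chains of convex subgroups, crossings and deformations of actions on the line.

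The proof given here uses none of these results. In Section~\ref{tree_sec} we extend circular orders on finite trees one leaf at a time, and find when all the extensions are forced. In Section~\ref{CO_sec} we obtain Theorem~\ref{CO_thm} by comparing the signs of two permutations. Section~\ref{LO_sec} treats linear orders, where a single perturbation disposes of the orders with non-cofinal center.

Several ideas have earlier sources. Ordering a finite set of words compatibly with the generators goes back to the diagrams of Holland and McCleary \cite{HM,McCleary}. Proposition~\ref{root_prop} is a finite counterpart of the ping-pong criterion \cite[Thm.~1.5]{MR}, Example~\ref{even_ex} is modeled on the one-holed surfaces of \cite{MR}, and our sign computation takes the role of the Euler characteristic in \cite{MMRT}. Lemma~\ref{lift_lem} is the classical lifting construction \cite{Zeleva,MR}, and Proposition~\ref{cofinal_prop} adapts Navas's perturbation argument for free groups \cite{Navas}. We prove everything that we use.

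\section{Ordered trees and roots}\label{tree_sec}

Let $F=F_n$ have basis $S=\{a_1,\ldots,a_n\}$, and call the elements of $S\cup S^{-1}$ \emph{letters}. We use the Cayley graph with edges $\{g,ag\}$, for $g\in F$ and $a\in S$. Such an edge has \emph{label} $a$, \emph{tail} $g$ and \emph{head} $ag$. By a \emph{tree} we always mean a finite connected set $T\subset F$ containing at least one edge with each label. For a letter $s$, put
\[
T_s=\{g\in T\mid sg\in T\}.
\]
This set is nonempty, and left multiplication by $s$ is a bijection $T_s\to T_{s^{-1}}$.

A circular order on a finite set is an arrangement of its points around an oriented circle. Equivalently, it is a permutation $\sigma$ with a single cycle, which sends each point to its successor. We write $(x,y)$ for the open arc running positively from $x$ to $y$; the arc $(x,x)$ is the complement of $x$.

\begin{dfn}
An \emph{ordered tree} is a tree $T$ with a circular order that is preserved by each of the maps $s:T_s\to T_{s^{-1}}$. It is \emph{determining} if every tree containing $T$ can be made into an ordered tree, extending the order of $T$, in exactly one way.
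\end{dfn}

\begin{dfn}
Let $T$ be an ordered tree with successor map $\sigma$. Each edge of $T$ gives two opposite \emph{arrows}. The arrow $x\to sx$ is \emph{short} if $\sigma(x)\in T_s$, and \emph{long} otherwise. It \emph{points toward} a vertex $p$ if $sx$ is closer to $p$ than $x$ is, in the Cayley graph. A \emph{root} is a vertex $p\in T$ such that all arrows pointing toward $p$ are short.
\end{dfn}

\paragraph{Motivation: why long arrows?}
The arrow $x\to sx$ is long when the arc from $x$ to the next point of $T_s$ contains a point of $T$. The image of that point under $s$ has not been placed yet. If the opposite arrow is long as well, this image can go on either side of a point already present. We will see that a root is exactly what prevents such a choice from ever arising.

\subsection{Basic properties}

\begin{lem}[Adding a leaf]\label{leaf_lem}
Let $T$ be an ordered tree, $s$ a letter and $v\in T\setminus T_s$. Let $x,y$ be the consecutive points of $T_s$ with $v\in(x,y)$. Then $T'=T\cup\{sv\}$ becomes an ordered tree precisely when $sv$ is inserted in the arc $(sx,sy)$. If $sx\to x$ is long, there are at least two such positions. If it is short, the only position is immediately after $sx$ and before $sy$.
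\end{lem}

\begin{proof}
The Cayley graph has no cycles, so $v$ is the only neighbor of $sv$ in $T$. Hence the only new condition is that $s:T_s\cup\{v\}\to T_{s^{-1}}\cup\{sv\}$ preserve the circular order, which says that $sv\in(sx,sy)$. Since $sx$ and $sy$ are consecutive in $T_{s^{-1}}$, this arc contains a point of $T$ exactly when $sx\to x$ is long.
\end{proof}

Any larger tree is reached by adding leaves, so the order of $T$ always has at least one extension to it. The next proposition decides uniqueness.

\begin{prop}\label{root_prop}
An ordered tree is determining if and only if it has a root.
\end{prop}

\begin{proof}
Suppose that $p$ is a root of $T$, and add a leaf $sv$ as in Lemma~\ref{leaf_lem}. The arrow $x\to sx$ is long, because $v\in(x,y)$. So it is the opposite arrow $sx\to x$ that points toward $p$. That arrow is short, and $sv$ is forced to lie immediately between $sx$ and $sy$.

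Moreover, $p$ is a root of $T'$. Indeed, from each vertex other than $p$ there is just one arrow pointing toward $p$. Those from $sx$ and $sv$ use the letter $s^{-1}$, and are short because the new successors $sv$ and $sy$ of these vertices lie in $T'_{s^{-1}}$. Every other vertex keeps its successor, so its arrow stays short. By induction on the number of added leaves, $T$ is determining.

For the converse, we show that long arrows cannot face each other.

\begin{claim}
A determining tree contains no geodesic $v_0,\ldots,v_k$, with $k\geq1$, such that $v_0\to v_1$ and $v_k\to v_{k-1}$ are both long.
\end{claim}

\begin{proof}[Proof of Claim]
Among all determining trees, take a counterexample $T$ with $k$ minimal. Write $v_1=sv_0$ and $v_{k-1}=tv_k$. By assumption, neither $w=s\sigma(v_0)$ nor $t\sigma(v_k)$ belongs to $T$. Apply Lemma~\ref{leaf_lem} with $v=\sigma(v_0)$ and $x=v_0$. As $T$ is determining, $v_1\to v_0$ is short. Thus $k\geq2$, and $w$ comes immediately after $v_1$ in the determining tree $T'=T\cup\{w\}$.

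The only neighbor of $w$ in $T'$ is $s^{-1}w=\sigma(v_0)$. The arrow $v_1\to v_2$ uses a letter other than $s^{-1}$, so it is long in $T'$. The successor of $v_k$ is still $\sigma(v_k)$, and $t\sigma(v_k)\neq w$ because $\sigma(v_k)\neq\sigma(v_0)$. So $v_k\to v_{k-1}$ is long in $T'$ too. The geodesic $v_1,\ldots,v_k$ now contradicts the minimality of $k$.
\end{proof}

Let $T$ be determining, and choose a vertex $p$ toward which the fewest long arrows point. Suppose that a long arrow $x\to sx$ points toward $p$. On the geodesic between $x$ and $p$, no long arrow points toward $x$, by the Claim. Off this geodesic, an arrow points toward $x$ exactly when it points toward $p$. Hence fewer long arrows point toward $x$ than toward $p$, a contradiction. So $p$ is a root.
\end{proof}

\begin{ex}[A rooted tree in even rank]\label{even_ex}
Let $n$ be even, and set
\[
(s_1,\ldots,s_{2n})=(a_1,\ldots,a_n,a_1^{-1},\ldots,a_n^{-1}),\qquad g_0=1,\qquad g_i=s_ig_{i-1}.
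\]
Then $T=\{g_0,\ldots,g_{2n}\}$ is a geodesic. Each $T_s$ has only two points, so any circular order makes $T$ an ordered tree. Define $\sigma(g_0)=g_{2n}$ and, for $1\leq i\leq 2n$,
\[
\sigma(g_i)=g_j,\qquad\text{where } 0\leq j<2n \text{ and } j\equiv i+n-1\pmod{2n}.
\]
Since $n$ is even, $n-1$ is prime to $2n$, and adding $n-1$ permutes $\Z/2n\Z$ in a single cycle. The map $\sigma$ is obtained from this cycle by replacing the class of $0$ with the two consecutive points $g_0,g_{2n}$. It is therefore a circular order on $T$.

The arrow $g_i\to g_{i-1}$ uses the letter $s_i^{-1}=s_{j+1}$, which takes $\sigma(g_i)=g_j$ to $g_{j+1}\in T$. All these arrows are short, so $g_0$ is a root.
\end{ex}

\section{Left-invariant circular orders}\label{CO_sec}

A circular order on an arbitrary set is a choice of circular orders on its finite subsets, compatible with restriction. It is usually recorded as the function $c$ which gives the orientation $\pm1$ of each triple of distinct points. The space $\CO(F)$ consists of the circular orders on $F$ preserved by left multiplication. A basic neighborhood of $c$ is the set of orders that agree with $c$ on a given finite set.

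\begin{lem}\label{iso_lem}
Every ordered tree is the restriction of an element of $\CO(F)$. An element of $\CO(F)$ is isolated if and only if its restriction to some tree is determining.
\end{lem}

\begin{proof}
Starting from an ordered tree, exhaust $F$ by adding leaves as in Lemma~\ref{leaf_lem}. The resulting circular order is invariant under each letter, since any triple lies, together with its image, in one of the trees constructed. Conversely, an element of $\CO(F)$ makes every tree an ordered tree. It follows that an ordered tree is determining exactly when it is the restriction of a unique element of $\CO(F)$. As every finite set lies in a tree, this proves the lemma.
\end{proof}

\subsection{Isolated circular orders and the parity of the rank}

\begin{proof}[Proof of Theorem \ref{CO_thm}]
By Lemma~\ref{iso_lem} and Proposition~\ref{root_prop}, $\CO(F)$ has an isolated point if and only if some ordered tree has a root. For even $n$, Example~\ref{even_ex} provides one. Conversely, let $T$ be an ordered tree with $N$ vertices, successor map $\sigma$ and root $p$. We show that $n$ is even.

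Let $E$ consist of the $N-1$ edges of $T$ and one extra symbol $*$. The edges with a given label are circularly ordered by their tails or, equivalently, by their heads. Let $\tau$ be the permutation of $E$ that fixes $*$ and sends each edge to the next one with the same label. It has exactly $n+1$ cycles.

For $r\in T$, let $f_r:E\to T$ send $*$ to $r$ and each edge to its endpoint farther from $r$. This is the \emph{only} bijection that sends $*$ to $r$ and each edge to one of its endpoints: the edges at $r$ must go to their other ends, and so on outward.

Let $e=\{x,sx\}$ be an edge, written so that $x=f_p(e)$. The arrow $x\to sx$ points toward $p$, so it is short, and $\sigma(x)$ is the point following $x$ in $T_s$. In other words,
\begin{equation}\label{ends_eq}
\text{if $f_p(e)$ is the tail (resp.\ head) of $e$, then $\sigma f_p(e)$ is the tail (resp.\ head) of $\tau(e)$.}
\end{equation}
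So the bijection $\sigma f_p\tau^{-1}$ sends each edge to one of its endpoints, and it sends $*$ to $q=\sigma(p)$. By uniqueness,
\begin{equation}\label{key_eq}
\sigma f_p=f_q\tau.
\end{equation}

The maps $f_p$ and $f_q$ choose opposite ends of each of the $\ell$ edges on the geodesic from $p$ to $q$, and agree on all other edges. By \eqref{ends_eq} and \eqref{key_eq}, they choose the same total number of heads. Hence $f_p$ chooses the head of exactly half of those $\ell$ edges, and $\ell$ is even. The permutation $f_qf_p^{-1}$ is a cycle on the $\ell+1$ vertices of the geodesic, so it is an even permutation. By \eqref{key_eq},
\[
\sigma=(f_qf_p^{-1})\,(f_p\tau f_p^{-1}),
\]
and thus $\sigma$ and $\tau$ have the same sign. A permutation of $N$ points with $m$ cycles has sign $(-1)^{N-m}$. Therefore $(-1)^{N-1}=(-1)^{N-n-1}$, and $n$ is even.
\end{proof}

\section{Left-invariant linear orders on \texorpdfstring{$F_n\times\Z$}{Fn x Z}}\label{LO_sec}

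We now deduce Theorem~\ref{LO_thm}. Write $G=F\times\langle z\rangle$, where $z$ generates the factor $\Z$.

\subsection{Preliminaries on cofinal elements}

Given a linear order on $G$ with $z>1$, put
\[
C=\{g\in G\mid z^{-k}<g<z^k\text{ for some }k\geq1\}.
\]
Since $z$ is central, $g<z^k$ and $h<z^l$ imply $gh<z^{k+l}$ and $z^{-k}<g^{-1}$, and likewise with all inequalities reversed. So $C$ is a subgroup containing $z$. It is also \emph{convex}: it contains everything lying between two of its elements. We call $z$ and $z^{-1}$ \emph{cofinal} if $C=G$.

In particular, $z$ is cofinal for every order in the open and closed set
\[
U=\{{<}\in\LO(G)\mid 1<a<z\text{ for all }a\in S\}.
\]
Conversely, if $z>1$ is cofinal, then for each $a\in S$ there is an integer $k(a)$ with $1<az^{k(a)}<z$. Using the automorphisms $z\mapsto z^{\pm1}$, $a\mapsto az^{k(a)}$ of $G$, we can thus move any order with $z$ cofinal into $U$. Automorphisms act on $\LO(G)$ by homeomorphisms, so they preserve isolation.

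\begin{lem}\label{lift_lem}
Reduction modulo $z$ defines a homeomorphism $\pi:U\to\CO(F)$.
\end{lem}

\begin{proof}
For an order $<$ in $U$, each $g\in F$ has a unique lift $\hat g\in g\langle z\rangle$ in the interval $[1,z)$. Order $F$ by these lifts, and close this order up to a circular order $\pi(<)$. Left multiplication by $\hat g$ maps $[1,z)$ increasingly onto $[\hat g,z)\cup[z,z\hat g)$. Reduction modulo $z$ exchanges the positions of these two pieces, which preserves circular order. So $\pi(<)$ is left-invariant. Each $\hat g$ is specified by two inequalities, so $\pi$ is continuous. As $U$ is compact, it remains to show that $\pi$ is bijective.

Given $c\in\CO(F)$, cut it open to obtain a total order on $F$ with least element $1$, and order $L=\Z\times F$ lexicographically. For $a\in S$, set
\begin{equation}\label{lift_eq}
z\cdot(k,g)=(k+1,g),\qquad
a\cdot(k,g)=\begin{cases}(k,ag)&\text{if $g$ strictly precedes $a^{-1}$},\\ (k+1,ag)&\text{otherwise}.\end{cases}
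\end{equation}
By invariance of $c$, these are increasing bijections of $L$. Each $a$ commutes with $z$, so they define an action of $G$. The orbit map of $(0,1)$ is a bijection $G\to L$, and it pulls the order of $L$ back to an order in $U$ with image $c$.

If $<$ is any order in $U$ with image $c$, then $z^k\hat g\mapsto(k,g)$ is an order isomorphism $G\to L$. It turns left multiplication into the action \eqref{lift_eq}, because $1<a\hat g<z^2$, and $a\hat g<z$ exactly when $\hat g<a^{-1}z=\widehat{a^{-1}}$. So $<$ is the order just constructed.
\end{proof}

\subsection{Isolated linear orders}

\begin{prop}\label{cofinal_prop}
If $n\geq2$, then $z$ is cofinal for every isolated linear order on $G$.
\end{prop}

\begin{proof}
Let $<$ be an order for which $z$ is not cofinal. We may assume $z>1$, so that $C\neq G$. As $C$ is convex, $X=G/C$ inherits a $G$-invariant total order. The element $z$ acts trivially on $X$, so $F$ acts transitively, and no point of $X$ is fixed by all of $F$.

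Let $B$ be a ball about $1$ in $F$, let $x_0\in X$ be the coset $C$, and let $y=wx_0$, with $w\in B$, be the largest point of the finite set $Y=Bx_0$. Some $a\in S$ moves $y$. Replacing this generator by its inverse if necessary, we have $ay>y$. Choose another generator $b\in S$, and identify $Y\cup\{ay\}$ with a subset of $\R$, preserving order.

For each $s\in S$, choose an increasing homeomorphism $\rho(s)$ of $\R$ that agrees with $s$ on $Y\cap s^{-1}Y$, and require also that $\rho(a)(y)=ay$. This is possible because each prescription is an increasing map on a finite set. The prescription for $b$ involves only points of $(-\infty,y]$, so we may have $\rho(b)$ move $ay$ either to the right or to the left. Letting $z$ act trivially, we get two actions $\rho_+,\rho_-$ of $G$ on $\R$. By induction on word length, $\rho_\pm(g)(x_0)=gx_0$ for all $g\in B$, and hence for all $g\in B\langle z\rangle$.

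Now order $G$ by the orbit of $x_0$, breaking ties with the original order:
\[
g<_\pm h\quad\text{if}\quad \rho_\pm(g)(x_0)<\rho_\pm(h)(x_0),\quad\text{or if these points coincide and }g<h.
\]
Both $<_+$ and $<_-$ are left-invariant total orders, and both agree with $<$ on $B\langle z\rangle$. They are distinct, since $aw<_+baw$ and $baw<_-aw$. As $B$ was arbitrary, $<$ is not isolated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LO_thm}]
Every isolated order on $G$ can be moved into $U$ by an automorphism. For $n\geq2$ this follows from Proposition~\ref{cofinal_prop}. For $n=1$ we have $G=\Z^2$, and after an automorphism $z$ is the largest of $a_1^{\pm1},z^{\pm1}$, so that the order has $C=G$ in this case too.

Since $U$ is open, $\LO(G)$ therefore has an isolated point if and only if $U$ does. By Lemma~\ref{lift_lem} and Theorem~\ref{CO_thm}, this happens exactly when $n$ is even.
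\end{proof}

\begin{proof}[Proof of Corollary \ref{cone_cor}]
We may assume that the isolated order $<$ lies in $U$. By Lemmas~\ref{lift_lem} and~\ref{iso_lem}, the restriction of $\pi(<)$ to some tree $T$ is determining. The set $T\langle z\rangle$ is ordered like $\Z$, and its consecutive pairs $g<h$ give at most $|T|$ different elements $g^{-1}h$. Let $P$ be the semigroup generated by these positive elements. Then
\begin{equation}\label{cone_eq}
g^{-1}h\in P\quad\text{for all $g<h$ in $T\langle z\rangle$.}
\end{equation}
We check that \eqref{cone_eq} persists, with the same $P$, when a leaf $sv$ is added to $T$. Let $x<v<y$ be the nearest points of $T_s\langle z\rangle$ on either side of $v$. Then $sx<sv<sy$. Since $T$ is determining, Lemma~\ref{leaf_lem} shows that $sx$ and $sy$ are consecutive in $T\langle z\rangle$. Up to powers of $z$, the only new consecutive pairs are thus $sx<sv$ and $sv<sy$. They give the elements $x^{-1}v$ and $v^{-1}y$, which already lie in $P$. The enlarged tree is again determining. Exhausting $F$, we conclude that $P$ is the whole positive cone.
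\end{proof}

\end{document}
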